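# A short proof that comical and complicial sets are equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Doherty, Kapulkin and Maehara that marked triangulation is a Quillen equivalence between comical and complicial sets. The main step places a cube and its triangulation in one explicit finite complex, which is an anodyne extension of each. A further short argument removes connections. As a by-product, we show that the two definitions of comical set in the literature agree.

## Introduction

**Theorem A.** *Consider cubical sets with both, one or neither kind of connection. Fix $0\le N\le\infty$, and choose whether to impose saturation. The category $\mathsf{cSet}^+$ of marked cubical sets has a model structure, monoidal for the lax Gray product, whose cofibrations are the monomorphisms and whose fibrant objects are the $N$-trivial (saturated) comical sets. Marked triangulation $T\colon\mathsf{cSet}^+\to\mathsf{sSet}^+$ is a left Quillen equivalence to the corresponding complicial model structure.*

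**Previous work.** Campion, Kapulkin and Maehara [CKM] introduced comical sets and $T$, and conjectured the equivalence. Doherty, Kapulkin and Maehara [DKM] modified the definition and proved Theorem A when there is at least one connection. Doherty [D] then proved the equivalence without connections. I know of no other proofs.

The proof in [DKM] uses a functor $Q\colon\mathsf{sSet}^+\to\mathsf{cSet}^+$ with $TQ\simeq\mathrm{id}$. To show that $Q$ is an equivalence, it equips every comical set with a *coherent family of composites*. This is a system of fillers satisfying eight identities, built by a six-case recursion. The identities are verified in the appendix of [DKLS], and the markings require a theory of strongly comical cubes.

**What is new.**

1. We construct a natural zigzag of weak equivalences $\mathrm{id}\to M\leftarrow QT$ (§5). Each arrow is handled by one pairing of cells in a finite complex. This replaces coherent families and their supporting theory entirely. Such a direct comparison was considered in [DKLS, §5], but not found.
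2. A short gluing argument gives $TQ\simeq\mathrm{id}$, with no explicit homotopy (§4).
3. Independence of the choice of connections reduces to the interval, where it follows from two-out-of-six (§6). This replaces the weak connection structures of [D].
4. The definitions of [CKM] and [DKM] agree (Theorem B, §7). This answers a question raised in [DKM, §2] and proves the original conjecture. It is not used for Theorem A.

The proofs that the model structure exists and that $T$ and $Q$ are left Quillen are shortened versions of those in [DKM], and are given in full. The functor $Q$ and the cone shapes come from [KLW, DKLS]. No result of [DKM] or [D] is assumed.

## 1. Definitions and background

### Cubes and markings

The category $\square$ has the posets $[1]^n$ as objects. Its maps are generated by the face maps $\partial_{i,\varepsilon}$, the projections, and the connections, which replace two adjacent coordinates by their minimum or maximum. Sections 1 and 2 apply to any choice of connections. Sections 3–5 use both kinds.

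A *degeneracy* is a composite of projections and connections. A *cell* is a cube or a simplex. By the Eilenberg–Zilber lemma, each cell is uniquely a degeneracy of a nondegenerate cell, its *root*. We write faces of $[1]^n$ as words in $0,1,*$, where $*$ is a free coordinate. A *facet* is a face of codimension one. The *dimension* of a presheaf is the supremum of the dimensions of its nondegenerate cells.

A *marking* is a set of cells of positive dimension containing the degenerate ones. A map is *entire* if it is invertible on underlying presheaves. A subcomplex is *regular* if it has the induced marking.

The *standard objects* are the minimally marked $\square^n,\Delta^n$ and the objects $\widetilde\square^n,\widetilde\Delta^n$ in which the top cell is also marked. The monomorphisms form the cellular closure $\operatorname{cell}(I)$, where $I$ consists of the boundary inclusions and the *markers* $\square^n\to\widetilde\square^n$, respectively $\Delta^n\to\widetilde\Delta^n$.

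The lax Gray product on $\mathsf{cSet}^+$ is biclosed. The cubes of $X\otimes Y$ are the pairs $x\otimes y$, modulo moving an unused variable from the end of $x$ to the start of $y$. Such a cube is nondegenerate iff both factors are, and marked iff at least one is. See [CKM, §§1–2] and [DKLS, §1] for these facts.

### Generating maps

We define the faces that are *special* for a given facet.

- A face $w$ of $\square^n$ is special for $\partial_{i,\varepsilon}$ if $w_i=*$ and, on each side of position $i$, the nearest letter other than $1-\varepsilon$, if there is one, is $*$.
- A face of $\Delta^n$ is special for $d_k$ if it contains $\{k-1,k,k+1\}\cap[n]$.

A cell is *admissible* at a facet if all its faces that are special for that facet are marked.

Let $y$ be a facet of $D=\square^n$ or $\Delta^n$. Let $D_y$ be $D$ with the special faces marked, and let the *horn* $H_y\subset D_y$ be the regular subcomplex spanned by the other facets. For $n\ge2$, obtain $D'_y$ from $D_y$ by marking the other facets, and $D''_y$ by marking all facets. The *anodyne* maps are the cellular closure of the horn inclusions $H_y\to D_y$ and the *marking extensions* $D'_y\to D''_y$.

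Let $\Delta^3_{\rm eq}$ be $\Delta^3$ with the edges $02$, $13$ and all simplices of dimension at least two marked. The simplicial *saturation maps* are
$$\Delta^k\star\Delta^3_{\rm eq}\to\Delta^k\star(\Delta^3)^\sharp\qquad(k\ge-1).$$
Here $\sharp$ is the maximal marking, and a join of simplices is marked iff a factor is.

Let $L_1$ be $\widetilde\square^2$ with the edges $0{*}$ and ${*}1$ marked, and $L_2$ the same with ${*}0$ and $1{*}$ marked instead. In each, the two unmarked edges form a path. Form $L_{x,y}$ by gluing the second unmarked edge of $L_x$ to the first of $L_y$. Obtain $L'_{x,y}$ by marking all edges. The cubical saturation maps, or Rezk maps, are the Leibniz products
$$(\partial\square^m\to\square^m)\mathbin{\hat\otimes}(L_{x,y}\to L'_{x,y})\mathbin{\hat\otimes}(\partial\square^n\to\square^n).$$
Ordering its three edge directions suitably identifies the underlying cubical set of $L_{x,y}$ with a union of two facets of $\square^3$.

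In either category, let $J$ consist of the horn inclusions, the marking extensions, the markers of dimension greater than $N$ and, if chosen, the saturation maps. The $N$-trivial (saturated) comical or complicial sets are the objects with the right lifting property against $J$.

A *$J$-model structure* is one whose cofibrations are the monomorphisms and in which a map with fibrant codomain is a fibration iff it lifts against $J$.

### Results used

**(F1)** $\mathsf{sSet}^+$ has a $J$-model structure [V, Thm. 100; OR].

**(F2)** [Ol, Thm. 2.2.5, Lem. 2.2.20]. Suppose that in a locally presentable category the monomorphisms are $\operatorname{cell}(I)$ for a set $I$, and include all maps $\varnothing\to X$. Let $C$ be a cocontinuous cylinder functor, with ends $\partial^0,\partial^1$ and boundary $\partial$, whose Leibniz operations $\hat\partial^0,\hat\partial^1,\hat\partial$ preserve monomorphisms. For a set $J$ of monomorphisms, let $\Lambda$ be the closure of $J\cup\hat\partial^0I\cup\hat\partial^1I$ under $\hat\partial$. Then there is a $\Lambda$-model structure.

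**(F3)** Verity's Gray product on $\mathsf{sSet}^+$ has the cartesian product as underlying simplicial set. An $r$-simplex $(c,c')$ is marked iff, for each $0\le p\le r$, the front face $c_{\le p}$ or the back face $c'_{\ge p}$ is marked. This product preserves the weak equivalences of the saturated model structures [ORV, Cor. 2.3]. We use this only for the Rezk maps, as does [DKM].

**(F4)** A cofibration is trivial iff it lifts against all fibrations between fibrant objects [JT, Lem. 7.14]. Hence a left adjoint out of a $J$-model structure is left Quillen if it preserves cofibrations and sends $J$ to weak equivalences. Also, an entire map is a weak equivalence if all maps to fibrant objects extend along it.

All objects are cofibrant. So left Quillen functors preserve all weak equivalences, and the gluing lemma applies.

Call the inclusion of the regular horn in $D_y$ or in $D''_y$ a *basic inclusion*. The second is a pushout of the first followed by the marking extension. By two-out-of-three, when applying (F4) we may test the basic inclusions in place of the horn inclusions and marking extensions.

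## 2. Two lemmas and the model structure

The first lemma is a marked form of the usual method of pairing cells; compare [Mo].

**Lemma 1.** *Let $A\subseteq A'$ be a regular subcomplex. Suppose the nondegenerate cells outside $A$ are partitioned into pairs $(y,z)$, with $y$ a specified facet of $z$. Suppose the pairs have ranks in a well-ordered set, and that:*

1. *$z$ is admissible at $y$;*
2. *if $y$ is marked, then so are all facets of $z$;*
3. *the root of every other facet of $z$ lies in $A$ or in a pair of lower rank.*

*Then $A\to A'$ is anodyne.*

*Proof.* Adjoin the pairs in order of rank. By condition 3 and the Eilenberg–Zilber lemma, each step fills a horn on underlying presheaves. By condition 1 it is a pushout of $H_y\to D_y$, except that $y$ may remain to be marked. By condition 2 a marking extension then marks it. ∎

The *cubical nerve* $\mathcal NP$ of a poset $P$ has all monotone maps $[1]^k\to P$ as its $k$-cubes.

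**Lemma 2.** *Consider functors whose source and target are each $\mathsf{cSet}^+$ or $\mathsf{sSet}^+$.*

*(a) Let $\Phi$ be defined on standard objects and send markers to entire maps. Suppose the underlying presheaf of $\Phi D$ is a subpresheaf of the nerve of the vertex poset of $D$, naturally in $D$. Then $\Phi$ extends to a left adjoint preserving monomorphisms.*

*(b) Give the target a $J$-model structure. Let $\alpha$ be a transformation between left adjoints that preserve monomorphisms. If $\alpha$ is a weak equivalence on the standard objects of dimension at most $n\le\infty$, then it is one on all objects of dimension at most $n$.*

*Proof.* (a) Extend by colimits. The right adjoint is $Y\mapsto\hom(\Phi-,Y)$, which is a marked presheaf because entire maps are epic.

Each face $F$ of an unmarked standard object $D$ is a retract of $D$. So $\Phi F$ consists of the cells of $\Phi D$ with image in $F$. Every cell has a least such face. Hence $\Phi(\partial D)=\operatorname{colim}_{F\ne D}\Phi F$ is the union of the $\Phi F$ in $\Phi D$. Thus $\Phi$ sends $I$ to monomorphisms.

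(b) Each skeleton is obtained from the previous one by attaching standard objects along their boundaries. Apply the gluing lemma inductively, and pass to the colimit. ∎

**Proposition 3.** *$\mathsf{cSet}^+$ has a monoidal $J$-model structure.*

*Proof.* The description of $\otimes$ shows that Leibniz products of monomorphisms are monomorphisms. We claim that $j\mathbin{\hat\otimes}i\in\operatorname{cell}(J)$ for $j\in J$ and $i\in I$.

If both maps are entire, the product is invertible. If $i$ is a boundary inclusion and $j$ is a Rezk map, the product is a Rezk map. If $i$ is a boundary inclusion and $j$ is a marker, the product marks one cube of dimension greater than $N$.

Otherwise $j$ is a horn inclusion or marking extension at some $\partial_{k,\varepsilon}$. Let $z$ be the top cube of the product and put $y=z\partial_{k,\varepsilon}$. A prefix of length at least $k$ of a special word is special, so $z$ is admissible at $y$. For a horn inclusion and a boundary inclusion, the product just adjoins $z$ and the unmarked $y$, so it is a pushout of a horn inclusion. In the two other cases it just marks $y$, the special faces and the other facets of $z$ being already marked. It is then a pushout of a marking extension.

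This proves the claim, and $i\mathbin{\hat\otimes}j$ is symmetric. Apply (F2) to $C=\widetilde\square^1\otimes-$. The endpoints of $\widetilde\square^1$ are horn inclusions, so $J\subseteq\Lambda\subseteq\operatorname{cell}(J)$. This gives the $J$-model structure.

By the claim, both Leibniz homs from a monomorphism preserve fibrations between fibrant objects. Monoidality follows by adjunction and (F4). ∎

## 3. Triangulation is left Quillen

Identify vertices of $[1]^n$ with subsets of $\{1,\dots,n\}$. A simplex $c=(c_0\subseteq\dots\subseteq c_r)$ has *blocks* $B_p=c_p\setminus c_{p-1}$. A *transversal* of $c$ is a sequence $t_1<\dots<t_r$ with $t_p\in B_p$. Let $\iota$ be the maximal simplex with blocks $\{1\},\dots,\{n\}$.

By definition [CKM, §5], $T\square^n$ is the nerve of $[1]^n$, with a simplex marked iff it has no transversal. Its only unmarked $n$-simplex is $\iota$, and $T\widetilde\square^n$ marks $\iota$ as well. The functor $T$ is the extension by colimits. It preserves monomorphisms by Lemma 2.

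Let $X$ be a subcomplex of $\square^n$ with any marking. Then $TX$ is the union of the nerves of its faces. The marked simplices are those with no transversal and the $F\iota$ with $F$ a marked face of $X$. Call all simplices of the form $F\iota$, for $F$ a face, *principal*.

A transversal $t$ of $c$ determines a face of $\square^n$. Its letter at $j\in B_p$ is $0$, $*$ or $1$ according as $j<t_p$, $j=t_p$ or $j>t_p$. Its letters are $1$ on $c_0$ and $0$ outside $c_r$. Let $\lambda(c)$ be the set of faces so obtained. Thus $\lambda(F\iota)=\{F\}$.

Define an entire map $TX\to\overline TX$ by marking $c$ iff every member of $\lambda(c)$ is marked in $X$. Note that $\overline T\square^n=T\square^n$.

We pair the nondegenerate, nonprincipal simplices. For such a simplex $c$, let $\ell$ be the least index with $B_\ell\ne\{m\}$, where $m=\min(B_\ell\cup\dots\cup B_r)$. Say $m\in B_q$. Call $c$ *upper* if $B_q=\{m\}$, which forces $q>\ell$, and *lower* otherwise. Splitting $B_q$ into $B_q\setminus\{m\}$ followed by $\{m\}$ is a bijection from lower to upper simplices. It preserves $\ell$, $m$ and the first and last vertices. (The sets $\lambda(c)$ and this pairing are the linearizations and the normalization of [DKM].)

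**Lemma 4.** *(a) The map $TX\to\overline TX$ is anodyne.*

*(b) An inclusion of regular subcomplexes of $\overline TX$ is anodyne if the nondegenerate simplices it adds form a union of pairs.*

*Proof.* Let $c$ be lower with partner $e$, so $c=d_qe$. Put $B=B_q\setminus\{m\}$. Every face of $e$ special for $d_q$ has consecutive blocks $B,\{m\}$ with $m<\min B$, so it has no transversal. Thus $e$ is admissible at $c$, already in $TX$.

The transversals of $c$ that use $m$ are exactly those of $d_{q-1}e$, and in both simplices they put the letter $1$ on $B$. The other transversals of $c$ are exactly those of $d_{q+1}e$, and in both they put $0$ at $m$. Hence
$$\lambda(c)=\lambda(d_{q-1}e)\cup\lambda(d_{q+1}e).$$
So if $c$ is marked in $\overline TX$, then so are all facets of $e$.

Rank the pair lexicographically by $(r,\,|c_r\setminus c_0|,\,\ell,\,n-q)$. Every facet $d_ke$ with $k\ne q$ is principal or lies in a pair of lower rank:

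- for $k=0$ or $r+1$, the second entry decreases;
- for $0<k<\ell$, the index $\ell$ decreases;
- for $\ell\le k<q$, the facet is upper, so its partner has dimension $r-1$;
- for $q<k\le r$, the index $\ell$ is unchanged and $q$ increases.

Lemma 1 now gives (b). For (a), the simplices that need marking are all lower. Mark them in order of rank by marking extensions on their partners. ∎

**Proposition 5.** *$T$ is left Quillen.*

*Proof.* We use (F4). Markers go to pushouts of markers of the same dimension.

*Basic inclusions.* Let $H\subset X$ be basic at the facet $y=\partial_{i,\varepsilon}$ of $\square^n$. The symmetry $x\mapsto(1-x_n,\dots,1-x_1)$, combined with reversal of simplices, preserves transversals and principal simplices. Reversal preserves anodyne maps. So we may assume $\varepsilon=1$. By Lemma 4(a), it suffices to show that $\overline TH\to\overline TX$ is anodyne.

For $1\le j\le i$, let $e_j$ be the maximal simplex that adds coordinate $i$ at step $j$ and adds the others in increasing order. Put $f_j=d_{j-1}e_j$.

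The principal simplices outside $\overline TH$ are $e_i=\iota$ and $f_1=y\iota$. For $j\ge2$, the simplex $f_j$ has a block $\{j-1,i\}$ and is paired with $e_{j-1}$. The only nondegenerate simplices properly containing $f_j$ are $e_j$ and, if $j\ge2$, $e_{j-1}$. Removing all $e_j$ and $f_j$ therefore leaves a regular subcomplex $K\subset\overline TX$, and $\overline TH\to K$ is anodyne by Lemma 4(b).

Apply Lemma 1 to $K\subset\overline TX$ with the new pairs $(f_j,e_j)$, of rank $i-j$. Condition 3 has just been checked. For condition 2, if $X=D''_y$ then all $(n-1)$-simplices of $\overline TX$ are marked. If $X=D_y$ then $f_j$ is unmarked, since $y\in\lambda(f_j)$.

For condition 1, let $c$ be a face of $e_j$ special for $d_{j-1}$. For some $p$ we have $c_p=\{1,\dots,j-1,i\}$ and $B_p=\{i\}$. If $j\ge2$, also $B_{p-1}=\{j-1\}$. Consider the word determined by a transversal $t$. It has $*$ at $i$, and at $j-1$ if $j\ge2$. It has $0$ at every $k\ne i$ with $j\le k<t_{p+1}$, because $k\notin c_p$. (If $B_p$ is the last block, take $t_{p+1}=n+1$.) The word is therefore special for $y$, and $c$ is marked.

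*Rezk maps.* Let $L=L_{x,y}$, and map $TL$ to a saturated complicial set. In each square both triangles are marked, and a marking extension shows that the diagonal is marked. The triangles containing the unmarked paths then have the shape $012\cup123$, with $02$ and $13$ marked. Fill a horn to obtain a marked $013$. Fill the three-dimensional horn at $d_1$, and mark $023$ by a marking extension. We obtain a map from $\Delta^3_{\rm eq}$, so $01$, $12$ and $23$ are marked. Thus $TL\to TL'$ is a weak equivalence.

A transversal of a simplex $(c,c')$ in a product of two cubes first uses coordinates of the first cube and then coordinates of the second. Therefore
$$\lambda(c,c')=\bigcup_p\lambda(c_{\le p})\times\lambda(c'_{\ge p}).$$
Hence $\overline T(X\otimes Y)=\overline TX\otimes\overline TY$ for marked subcomplexes of cubes. By Lemma 4(a) and (F3), $T$ sends $\square^m\otimes(L\to L')\otimes\square^n$ to a trivial cofibration. The corresponding Rezk map is a pushout of this entire map. ∎

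## 4. The functor $Q$

The *top values* of a cube $g\colon[1]^k\to P$ are its values at $(1,\dots,1)$ and at the $k$ adjacent vertices. A degenerate cube is independent of a variable or symmetric in two adjacent variables. Therefore:

$$\text{a cube of }\mathcal NP\text{ with distinct top values is nondegenerate.}\tag{1}$$

Let $\rho\colon[1]^r\to[r]$ count initial $1$'s. For a chain $c\colon[r]\to P$, call $c\rho$ a *chain cube*. Its top values are $c_0,\dots,c_r$. If $c_{j-1}=c_j$, it is a degeneracy of the chain cube with $c_j$ omitted: by a minimum connection if $j<r$, and by a projection if $j=r$.

A face $c\rho w$ does not depend on the variables after the first $0$ of $w$. Discarding these variables leaves the chain cube on the vertices $c_{p-1}$, where $p$ is the position of the first $0$ or of a $*$ before it. If $w$ has no $0$, we count $r+1$ as that position. Every nonempty subchain arises in this way.

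Let $Q^n=Q\Delta^n\subseteq\mathcal N[n]$ be generated by the chain cubes and minimally marked. Obtain $Q\widetilde\Delta^n$ by marking $\rho$. Lemma 2 gives a left adjoint $Q\colon\mathsf{sSet}^+\to\mathsf{cSet}^+$ preserving monomorphisms.

The only nondegenerate cube of $Q^n$ outside $Q\partial\Delta^n$ is $\rho$. So $QK$ has one nondegenerate cube $c\rho$ for each nondegenerate simplex $c$ of $K$, and it is marked iff $c$ is.

**Proposition 6.** *$Q$ is left Quillen.*

*Proof.* Markers go to pushouts of markers of the same dimension.

The image of a basic inclusion at $d_k$ adds one pair $(y,\rho)$. Here $y$ is the facet $\partial_{k+1,1}$ if $k<n$, and $\partial_{n,0}$ if $k=n$. Conditions 2 and 3 of Lemma 1 follow from the description of faces above.

For condition 1, let $w$ be special with $\rho w$ nondegenerate, so that no $0$ precedes a $*$. If $k<n$, then $w_k=w_{k+1}=*$ and $w_{k+2}\ne1$, where these letters exist. If $k=n$, then $w$ has no $0$ and $w_{n-1}=w_n=*$, with the same proviso. In both cases the corresponding simplex is special for $d_k$, so $\rho w$ is marked.

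For saturation, put $K=\Delta^k\star\Delta^3_{\rm eq}$ and map $QK$ to a saturated comical set. We must show that the cube of $\alpha\star e$ becomes marked for each edge $e$ of $\Delta^3$ and each possibly empty face $\alpha$ of $\Delta^k$. By restriction, assume $\alpha=\Delta^k$.

Define $[1]^{k+1}\times[3]\to[k]\star[3]$ by sending $(t,x)$ to $x\in[3]$ if $t=(1,\dots,1)$, and to $\rho(t)\in[k]$ otherwise. It induces
$$\square^{k+1}\otimes Q\Delta^3_{\rm eq}\to QK.$$
This preserves markings: for $\dim c>0$, the cube $w\otimes c\rho$ goes to a degenerate cube if $w$ contains $0$, and otherwise to the cube of some $\alpha'\star c$.

The cubes of $012$ and $123$ define a map $L_{1,1}\to Q\Delta^3_{\rm eq}$. Since $\square^{k+1}\otimes(L_{1,1}\to L'_{1,1})$ is a trivial cofibration, the claim follows for $e=01,12,23$. For $e=03$, apply $Q$ to the marking extension on $\alpha\star013$ at its facet $\alpha\star03$. ∎

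Define $\pi\colon TQ^n\to\Delta^n$ by sending a simplex $c$ in a cube $x$ to $xc$. If $\rho c$ is strictly increasing, then $t_p=\rho(c_{p-1})+1$ is a transversal of $c$. Every cube of $Q^n$ factors through $\rho$, so $\pi$ preserves markings. Since $\rho\iota=\mathrm{id}$, it extends to the marked standard objects. We obtain $\pi\colon TQ\to\mathrm{id}$.

**Proposition 7.** *$\pi$ is a natural weak equivalence.*

*Proof.* Use Lemma 2(b) and induction on $n$, the case $n=0$ being trivial. The inclusion $T\partial\square^n\to T\square^n\setminus\{\iota\}$ is anodyne by Lemma 4(b). So is its pushout
$$TQ\partial\Delta^n\to V:=TQ^n\setminus\{\iota\}.$$
All $n$-simplices of $V$ are marked, so $\pi$ maps $V$ to $\partial\Delta^n$. This restriction is a weak equivalence, by induction and two-out-of-three. The components of $\pi$ at $\Delta^n$ and $\widetilde\Delta^n$ are its pushouts along the cofibrations that adjoin $\iota$, unmarked or marked. So they are weak equivalences too. ∎

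## 5. A complex containing a cube and its triangulation

Let $f\colon[1]^b\to[1]^n$ be a map of $\square$, and let $v_1\subseteq\dots\subseteq v_a\subseteq f(0,\dots,0)$ be vertices, with $a\ge0$. The *cone* $\langle v_1,\dots,v_a;f\rangle$ is the $(a+b)$-cube of $\mathcal N[1]^n$ given by
$$(t,x)\longmapsto\begin{cases}v_j&\text{if the first }0\text{ of }t\text{ is in position }j,\\ f(x)&\text{if }t=(1,\dots,1).\end{cases}$$
Maps of $\square$ and chain cubes are cones. The facets of a cone are again cones:

- for $j\le a$, the facet $\partial_{j,1}$ deletes $v_j$;
- for $j\le a$, the facet $\partial_{j,0}$ is the chain cube of $(v_1,\dots,v_j)$, with the remaining variables unused;
- the facet $\partial_{a+j,\varepsilon}$ replaces $f$ by $f\partial_{j,\varepsilon}$.

For $X=\square^n$ or $\widetilde\square^n$, let $MX\subseteq\mathcal N[1]^n$ be generated by the cones. Mark a cube $g$ iff the simplex $g\iota$ is marked in $TX$. This marks every degenerate cube.

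The composite of a cone with a map of $\square$ is a cone, so $M$ is a functor on standard objects. By Lemma 2 it extends to a left adjoint preserving monomorphisms. The faces and the chain cubes give regular inclusions for standard $X$, and hence natural transformations
$$X\longrightarrow MX\longleftarrow QTX.\tag{2}$$

Write $F^-$ and $F^+$ for the least and greatest vertices of a face $F$. Call a cone $\langle v_1,\dots,v_a;F\rangle$ *normal* if $F$ is a face, the $v_j$ are distinct, and either $a=0$ or $|F^+\setminus v_a|\ge2$.

**Lemma 8.** *The nondegenerate cubes of $MX$ are exactly the normal cones, each with a unique expression. Those in $X$ are given by $a=0$. Those in $QTX$ are given by $\dim F\le1$.*

*Proof.* The top values of a normal cone are $F^+$, its neighbours in $F$, and the $v_j$, which have distance at least two from $F^+$. They are distinct and determine the expression. By (1), the cone is nondegenerate.

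Conversely, a nondegenerate cube is a cone, because cones are closed under faces. Express it with $a$ minimal. Then $f$ is nondegenerate, hence a face $F$. An equality $v_j=v_{j+1}$ would make the cone a connection. If $|F^+\setminus v_a|\le1$, then $\langle v_a;F\rangle$ is a constant map, an edge, or a connection on an edge. It is then a map of $\square$, contradicting minimality.

Finally, cones with $\dim F\le1$ are chain cubes. If $\dim F\ge2$, the top values are not totally ordered, so the cone is not a chain cube. ∎

For example, $M\square^2$ adds four cells to the square: the diagonal, two triangles, and a $3$-cube lying between the square and the triangles.

For $g=\langle v_1,\dots,v_a;F\rangle$, the simplex $g\iota$ passes through $v_1,\dots,v_a,F^-$. It then adds the free coordinates of $F$ one at a time, in increasing order. This gives the following criterion.

> **(∗)** Let $a\ge1$. If $F^-\setminus v_a$ is empty, or if all its elements exceed the first free coordinate of $F$, then $g\iota$ has no transversal, so $g$ is marked.

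**Proposition 9.** *For $X=\square^n$ or $\widetilde\square^n$, both maps in (2) are anodyne.*

*Proof.* We apply Lemma 1 twice. Passing from $M\square^n$ to $M\widetilde\square^n$ just marks all $n$-cubes, which preserves its three conditions. So we may take $X=\square^n$.

**The map $X\to MX$.** For a normal cone with $a\ge1$, put $m=\min(F^+\setminus v_a)$. The letter of $F$ at $m$ is $1$ or $*$. *Pair the cones by exchanging these two letters.* Let $z=\langle v_1,\dots,v_a;F\rangle$ be the member with $*$. Then $m$ is the first free coordinate of $F$, and the partner is $y=z\partial_{a+1,1}$.

*Condition 1.* Consider any face $zw$ with $w_{a+1}=*$ and $w_a\ne1$. If one of the first $a$ letters is $0$, it is degenerate. Otherwise it is a cone $\langle\dots,v_a;F'\rangle$, where $F'\subseteq F$ still has first free coordinate $m$. By the choice of $m$ and (∗), it is marked.

*Condition 2.* The preceding argument covers all facets except $y$, $z\partial_{a+1,0}$ and $z\partial_{a,1}$. Put $G=F^-\setminus v_a$ and $B=v_a\setminus v_{a-1}$. Evaluated on $\iota$, these three facets have blocks
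$$(\dots,B,\ G\cup\{m\},\dots),\qquad(\dots,B,\ G,\dots),\qquad(\dots,B\cup G,\ \{m\},\dots).$$
The undisplayed blocks agree, and the first displayed block is absent if $a=1$. Every element of $G$ exceeds $m$. So a transversal of the second or third is a transversal of the first. Thus if $y$ is marked, so are the other two.

*Condition 3.* Rank the pair lexicographically by $(|F^+|,a,\dim F)$. Each facet $z\partial_{j,0}$ has a smaller greatest vertex, and so does its root. Each facet $z\partial_{j,1}$ is normal. For $j\le a$ it has smaller $a$. For $j>a+1$ it is the larger member of a pair with smaller $\dim F$.

**The map $QTX\to MX$.** *Pair the normal cones with $\dim F\ge2$ by inserting or deleting $F^-$ as the last vertex.* Thus
$$z=\langle v_1,\dots,v_{a-1},F^-;F\rangle,\qquad y=z\partial_{a,1}=\langle v_1,\dots,v_{a-1};F\rangle.$$

*Condition 1.* Consider a word $u{*}w$, with the displayed $*$ in position $a$, in which every $1$ of $w$ comes after a $*$ of $w$. All special words have this form. If $u$ contains $0$, the corresponding face of $z$ is degenerate. Otherwise it is $\langle\dots,F^-;Fw\rangle$, which is marked by (∗).

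*Condition 2.* This covers all facets except $y$, the degenerate facet $z\partial_{a,0}$, and $z\partial_{a+1,1}$. Since $z\partial_{a+1,1}\iota=y\iota$, the last is marked iff $y$ is.

*Condition 3.* Rank the pair lexicographically by $(\dim F,a)$. Every other facet lies in $QTX$, or has smaller $\dim F$, or is the larger member of a pair with the same $F$ and smaller $a$. ∎

**Proof of Theorem A with both connections.** The model structure exists by Proposition 3. The functors $T$ and $Q$ are left Quillen by Propositions 5 and 6. Proposition 7 gives $TQ\simeq\mathrm{id}$. Proposition 9 and Lemma 2(b) show that both maps in (2) are weak equivalences for every $X$, so $QT\simeq\mathrm{id}$. Thus $T$ and $Q$ induce inverse equivalences of homotopy categories, and both are Quillen equivalences. ∎

## 6. Removing connections

Let $\kappa$ be the inclusion into $\square$ of a cube category with fewer connections. Restriction $\kappa^*$ keeps all cubes and markings. It preserves colimits, monomorphisms and, by the description in §1, the product $\otimes$. In particular it is a left adjoint.

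Its own left adjoint $\kappa_!$ sends each marked subcomplex of a cube to the corresponding subcomplex. So $\kappa_!$ carries $I$ onto $I$ and $J$ onto $J$, and is left Quillen. Triangulation on the smaller category is $T\kappa_!$. The next result therefore completes the proof of Theorem A.

**Proposition 10.** *$\kappa_!$ is a Quillen equivalence.*

*Proof.* We first show that the unit $\eta\colon\square^1\to E:=\kappa^*\square^1$ is a weak equivalence. The nondegenerate cubes of $E$ outside $\square^1$ are nonconstant maps $y\colon[1]^k\to[1]$ with $k\ge2$. The only unmarked cube of positive dimension is the edge $\mathrm{id}$.

Form $C$ from $\square^1\otimes E$ by collapsing $0\otimes E$ to a point $o$ and marking $*\otimes y$ for every cube $y$ except the vertex $1$. There are maps
$$\square^1\xrightarrow{\ \eta\ }E\xrightarrow{\ g\ }C\xrightarrow{\ h\ }E,\qquad g(y)=1\otimes y,\quad h(x\otimes y)=\min(x,y).$$
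The map $h$ preserves markings, since the only edges sent to $\mathrm{id}$ are the unmarked $1\otimes\mathrm{id}$ and $*\otimes1$. Clearly $hg=\mathrm{id}$.

The inclusion $g\eta$ is anodyne by Lemma 1, using the following pairs, ranked by dimension:

- $(o,\ *\otimes0)$, at $\partial_{1,0}$;
- $(*\otimes1,\ *\otimes\mathrm{id})$, at $\partial_{2,1}$;
- $(1\otimes y,\ *\otimes y)$, at $\partial_{1,1}$, for nondegenerate $y$ of dimension at least two.

In the first two pairs the facet is unmarked and admissibility is immediate. In the third, all facets are marked. A special face is $*\otimes yw$, where $w$ contains a $*$ or consists of zeros. It is marked because $y(0,\dots,0)=0$.

Since $g\eta$ and $hg$ are weak equivalences, so is $\eta$, by two-out-of-six.

The unit at $\square^n$ is $\eta^{\otimes n}$, a trivial cofibration by monoidality. The unit at $\widetilde\square^n$ is a pushout of it. By Lemma 2(b), the unit is always a weak equivalence. Hence $\kappa^*$ sends $J=\kappa_!J$ to weak equivalences and is left Quillen.

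By a triangle identity, the counit is a weak equivalence at every $\kappa_!X$, in particular at the standard objects. By Lemma 2(b), it always is. Thus $\kappa_!$ and $\kappa^*$ induce inverse equivalences of homotopy categories. ∎

## 7. A by-product: the two definitions agree

We return to both connections. The definition in [CKM] replaces the special faces for $\partial_{i,\varepsilon}$ by the larger class of words with $w_i=*$ and $w_{i\pm1}\ne\varepsilon$. We use the prefix CKM for the resulting notions.

**Theorem B.** *A marked cubical set is CKM-comical iff it is comical.*

Triviality and saturation impose the same further conditions in both definitions. So the corresponding model structures coincide, and Theorem A holds for the original definition as well.

*Proof.* Take $N=\infty$, without saturation. Lemma 1 and Proposition 3 hold verbatim for the CKM notions. CKM-anodyne maps are anodyne, so comical sets are CKM-comical, and $T$ sends CKM-equivalences to weak equivalences.

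The admissibility checks in Proposition 6 and in the first half of Proposition 9 used only $w_i=*$ and $w_{i\pm1}\ne\varepsilon$. Hence $Q$ is left Quillen for the CKM structure, and $X\to MX$ is always a CKM-equivalence.

Call $X$ *good* if $QTX\to MX$ is a CKM-equivalence. Goodness is invariant under CKM-equivalence, and a pushout of good objects along a monomorphism is good. It suffices to prove that all objects are good. Indeed, if $j$ is anodyne, then $QTj$ is a CKM-equivalence, and so $j$ is then a CKM-trivial cofibration.

*Each $Q^n$ is good.* Define $\psi\colon MQ^n\to Q^n$ by $g\mapsto xg$ on the copy of $M\square^k$ indexed by a cube $x\colon[1]^k\to[n]$ of $Q^n$. This lands in $Q^n$, because a cone on a degeneracy of a chain cube is again such a degeneracy. If $g$ is marked, then $xg\iota$ is degenerate, since $\pi$ preserves markings. Hence $xg$ is degenerate, and $\psi$ preserves markings. Composing $\psi$ with the two maps (2) gives $\mathrm{id}$ and $Q\pi$. Two-out-of-three shows that $Q^n$ is good.

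*A decomposition of the square.* Let $W\subset\mathcal N[1]^2$ be generated by
$$z(s,t,u)=(\min(s,t),\min(t,u)).$$
Its three facets $z\partial_{j,0}$ are degenerate. The others are $z\partial_{2,1}=\mathrm{id}$, the chain cube $\delta=z\partial_{1,1}$ of $00<10<11$, and $\theta=z\partial_{3,1}$. Mark $z$ and $\theta$. Then $\theta$ is CKM-admissible at its facet $\partial_{1,1}$, which is the diagonal. Also $z$ is CKM-admissible at both $\partial_{1,1}$ and $\partial_{2,1}$.

Put $R=\partial\square^2\cup\theta$, and identify the subcomplex generated by $\delta$ with $Q^2$. By Lemma 1, the maps
$$\partial\square^2\to R,\qquad\square^2\to W\leftarrow Q^2\cup_{Q\partial\Delta^2}R\tag{3}$$
are CKM-anodyne.

*Induction on dimension.* Assume that all objects of dimension less than $n$ are good. Let $k+m+1=n$ with $k\ge0$ and $m\ge1$. For $A\subseteq W$ containing the edge $e={*}0$, put
$$\Psi A=\square^k\otimes\bigl((A\otimes Q^{m-1})\cup_{e\otimes Q^{m-1}}e\bigr).$$
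This construction preserves monomorphisms, pushouts and CKM-anodyne maps.

The map $[a]\times[m-1]\to[a+m-1]$ sending $(p,x)$ to $p$ if $p<a$, and to $a+x$ if $p=a$, induces $Q^a\otimes Q^{m-1}\to Q^{a+m-1}$. This projects $Q^{a-1}\otimes Q^{m-1}$ onto $Q^{a-1}$ and is bijective on the other nondegenerate cubes. Taking $a=1,2$ gives
$$\Psi\square^2=\square^{k+1}\otimes Q^m,\qquad\Psi Q^2=\square^k\otimes Q^{m+1}.$$
The objects $\Psi(\partial\square^2)$ and $\Psi(Q\partial\Delta^2)$ have dimension less than $n$, so they are good. By (3), if $\square^k\otimes Q^{m+1}$ is good, then so is $\square^{k+1}\otimes Q^m$. Starting from $Q^n$, we conclude that $\square^n$ is good. (For $n\le1$ it equals $Q^n$.)

Finally, the functor marking all cubes of dimension at least $n\ge1$ is left Quillen for the CKM structure, by Lemma 1 applied to the images of the basic inclusions. It turns $QT\square^n\to M\square^n$ into $QT\widetilde\square^n\to M\widetilde\square^n$. So $\widetilde\square^n$ is good, and Lemma 2(b) completes the induction and the proof. ∎
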